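\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\def\fl#1{\left\lfloor#1\right\rfloor}
\def\cl#1{\left\lceil#1\right\rceil}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\def\ka{\kappa}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\Ga{\Gamma}

\begin{document}

\title[The congruences of Frobenius and Kulakoff]{The congruences of
Frobenius and Kulakoff modulo arbitrary prime powers and
$p$-divisibility of homomorphism numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
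The theorems of Frobenius and of Kulakoff and Hall determine the number
of subgroups of order $p^m$ in a finite group modulo $p$ and modulo
$p^2$. We extend them to all powers of~$p$. If $p$ is odd and a group
of order $p^r$ needs $d$ generators, then, modulo
$p^{\lfloor d/2\rfloor+1}$, it has as many subgroups of each order as
the elementary Abelian group of order~$p^r$. The modulus is best
possible for every $d\ge1$, and there are versions for $p=2$ and for
arbitrary finite groups. We also show that, in any finite group
whatsoever, the number of subgroups of order $p^m$ changes its residue
modulo $p^j$ only boundedly often as $m$ varies, the bound depending on
$p^j$ alone. As an application, we bound the $p$-adic valuation of the
number of permutation representations of an arbitrary finite $p$-group
from below, optimally in terms of $d$ for odd~$p$. Finally, we show
that the first $p$-adic digit not covered by our congruence can count
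points on an elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix a prime number $p$, and let $v_p$ be the $p$-adic
valuation. If $\Ga$ is a finitely generated group, we write $s_n(\Ga)$
for the number of its subgroups of index~$n$, and $h_n(\Ga)$ for the
number of homomorphisms from $\Ga$ to the symmetric group~$S_n$. Each
of these sequences determines the other, since
\begin{equation} \label{eq:HS}
\sum_{n\ge0}\frac{h_n(\Ga)}{n!}z^n
=\exp\left(\sum_{n\ge1}\frac{s_n(\Ga)}{n}z^n\right).
\end{equation}
By Dwork's lemma, $v_p\big(h_n(\Ga)\big)\ge v_p(n!)$ holds for all $n$
precisely when
\begin{equation} \label{eq:dwork}
s_n(\Ga)\equiv s_{n/p}(\Ga)\pmod{p^{v_p(n)}}
\quad\text{for all multiples $n$ of $p$.}
\end{equation}
Krattenthaler and M\"uller \cite{KM} showed that weakened forms of
\eqref{eq:dwork} still force $h_n(\Ga)$ to be divisible by a large
power of~$p$. This turns the problem of bounding $v_p\big(h_n(G)\big)$
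for a finite $p$-group $G$ into a problem about congruences for
subgroup numbers. They solved it for all Abelian $p$-groups, after
Katsurada, Takegahara and Yoshida \cite{KTY} had treated those of rank
at most~$2$; see \cite{TakAdv} for later refinements. The congruences
needed there come from a theorem of Butler \cite{Butler}, which implies
that an Abelian group $B$ of order $p^b$ satisfies
\begin{equation} \label{eq:butler}
v_p\big(s_{p^k}(B)-s_{p^{k-1}}(B)\big)\ge\min\{k,\,b-k+1\},
\quad k\ge0,
\end{equation}
where $s_{p^{-1}}(B)=0$; cf.\ \cite[Sec.~6]{KM}. For general $p$-groups
nothing comparable was available, and the bounds in \cite[Sec.~5]{KM}
rest on the following classical theorem, in which $N_m(G)$ is the
number of subgroups of order $p^m$ in~$G$.

\begin{theorem}[Frobenius \cite{Frob}; Kulakoff \cite{Kul}, P.~Hall
\cite{HallFrob}] \label{thm:classical}
Let $G$ be a finite group with a Sylow $p$-subgroup $P$ of order $p^r$.
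Then $N_m(G)\equiv1\pmod p$ for $0\le m\le r$. If $p$ is odd and $P$ is
not cyclic, then $N_m(G)\equiv1+p\pmod{p^2}$ for $1\le m\le r-1$.
\end{theorem}

The question of how this continues beyond $p^2$ dates from the 1930s.
Let $d(G)$ be the minimal number of generators of~$G$. Hall
\cite[Theorem~1.61]{HallContr} determined $s_{p^k}(G)$ modulo
$p^{d(G)-k+1}$ for a $p$-group $G$, which says nothing once $k>d(G)$.
Hua and Tuan conjectured that, for a $p$-group of odd order, $N_m(G)$
is always congruent to one of
\begin{equation} \label{eq:HT}
1,\quad 1+p,\quad 1+p+p^2,\quad 1+p+2p^2
\end{equation}
modulo $p^3$. Tuan \cite{Tuan} proved this for groups of large
exponent, but Zhang and Qu \cite{ZQ} found counterexamples. Takegahara
\cite{TakSub} established \eqref{eq:dwork} in an initial range for
finite groups whose Abelianisation has one of a few special types. For
infinite groups and algebras, the $p$-adic behaviour of such counting
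functions has recently been studied in connection with the poles of
local zeta functions \cite{PR,Reun}. We know of no earlier congruence
modulo higher powers of $p$ that covers subgroups of all orders in
general finite groups.

Our first main result, Theorem~\ref{thm:gauss} in
Section~\ref{sec:I}, is such a congruence. If $G$ has order $p^r$ and
$d(G)=d$, then
\begin{equation} \label{eq:main}
N_m(G)\equiv N_m(C_p^r)\pmod{p^{\ka(d)}}\quad\text{for all $m$},
\end{equation}
where $C_p^r$ is elementary Abelian of order $p^r$, and
\begin{equation} \label{eq:kappa}
\ka(d)=\begin{cases}\fl{d/2}+1,&\text{if $p$ is odd,}\\
\cl{d/2},&\text{if $p=2$.}\end{cases}
\end{equation}
The exponent $\ka(d)$ is best possible for every $p$ and every $d\ge1$.
For an arbitrary finite group $G$ with Sylow $p$-subgroup $P$ of order
$p^r$, it follows that
\begin{equation} \label{eq:part}
N_m(G)\equiv 1+p+2p^2+3p^3+5p^4+7p^5+\cdots\pmod{p^j}
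\end{equation}
whenever $1\le j\le\ka\big(d(P)\big)$ and $j-1\le m\le r-j+1$. The
coefficients on the right are the partition numbers.
Theorem~\ref{thm:classical} corresponds to the cases $j=1$ and $j=2$.

Section~\ref{sec:II} makes no assumption on the number of generators.
Theorem~\ref{thm:dwork} says that, in every finitely generated group,
$s_n\equiv s_{n/p}\pmod{p^j}$ for $n$ divisible by $p^{j(j+1)/2}$,
unless some subgroup of nearby index has both a small Abelianisation
and few conjugates, as measured by~$p$. Together with \eqref{eq:part},
this gives our second main result, Theorem~\ref{thm:steps}:
{\it for every finite group $G$, the sequence
$\big(N_m(G)\big)_{m\ge0}$ is a step function modulo $p^j$, and the
number of its steps is bounded in terms of $p^j$ alone.} In contrast to
Theorem~\ref{thm:classical}, steps can occur far from both ends of the
sequence.

In Section~\ref{sec:hom} we return to homomorphism numbers.
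Theorem~\ref{thm:hn} gives
$$
v_p\big(h_n(G)\big)\ge\sum_{s=1}^{l}\fl{\frac n{p^s}}
$$
for every $p$-group $G$ with $\ka\big(d(G)\big)\ge l$ and
$|G|\ge p^{2l}$. For odd $p$, this is the tight bound of \cite{KM} for
Abelian groups of order $p^{2l}$ and exponent at most $p^l$. We also
obtain a divisibility theorem for homomorphisms into arbitrary finite
groups. Section~\ref{sec:digit} examines the first $p$-adic digit that
\eqref{eq:main} leaves open. For groups of class~$2$ it can count
points on a Pfaffian hypersurface, and it follows that no finite list
like \eqref{eq:HT} exists modulo~$p^5$.

\section{The number of $p$-subgroups modulo powers of $p$, I}
\label{sec:I}

\noindent In this section we prove \eqref{eq:main} and \eqref{eq:part}.
Two auxiliary results, Lemmas~\ref{lem:ax} and~\ref{lem:brown}, are
established after the main argument.

For $0\le e\le\infty$, let $\pi_e=\prod_{i=1}^e(1-p^i)$. These products
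are units of the ring $\Z_p$ of $p$-adic integers, in which our
congruences are to be read. The Gaussian binomial coefficient
$$
\gb rm=\frac{\pi_r}{\pi_m\,\pi_{r-m}}=N_m(C_p^r),\quad 0\le m\le r,
$$
satisfies
\begin{equation} \label{eq:gb}
\gb rm\equiv\frac1{\pi_m}\pmod{p^{r-m+1}},\qquad\text{and}\qquad
\frac1{\pi_m}\equiv\frac1{\pi_\infty}\pmod{p^{m+1}}.
\end{equation}
By Euler's product formula, $1/\pi_\infty$ is the series in
\eqref{eq:part}. We put $\ep=1$ for odd $p$ and $\ep=0$ for $p=2$, so
that \eqref{eq:kappa} becomes $\ka(d)=\cl{(d+\ep)/2}$. The Frattini
subgroup of $G$ is denoted by $\Phi(G)$.

\begin{theorem} \label{thm:gauss}
Let $G$ be a finite group with a Sylow $p$-subgroup $P$ of order $p^r$,
let $d=d(P)$ and $\ka=\ka(d)$, and let $0\le m\le r$.

{\em (i)} If $G=P$, then
$$
N_m(G)\equiv\gb rm\pmod{p^{\ka}}.
$$

{\em (ii)} In general,
$$
N_m(G)\equiv\gb rm\pmod{p^{\min\{\ka,\,r-m+1\}}}.
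$$
In particular, $N_m(G)\equiv1/\pi_\infty\pmod{p^j}$ if $1\le j\le\ka$
and $j-1\le m\le r-j+1$.
\end{theorem}

\begin{remarks}
(1) The exponent in (i) cannot be increased for any $p$ and $d\ge1$.
For even $d$, let $G$ be extraspecial of order $p^{d+1}$, of exponent
$p$ if $p$ is odd and of minus type if $p=2$. For odd $d$, let $G$ be
the central product of such a group of order $p^d$ with $C_{p^2}$, or
$C_{p^2}$ itself if $d=1$. In each case $d(G)=d$ and $|\Phi(G)|=p$, and
$G$ has no elementary Abelian subgroup of order $p^{\ka+1}$. Every
subgroup of order $p^\ka$ must therefore contain $\Phi(G)$. Hence
$$
\gb{d+1}{\ka}-N_\ka(G)=\gb{d+1}{\ka}-\gb d{\ka-1}=p^\ka\gb d\ka,
$$
which is not divisible by $p^{\ka+1}$.

\medskip
(2) For odd $p$ and $d\ge4$ we have $\ka\ge3$, and Gaussian binomial
coefficients take only the values \eqref{eq:HT} modulo~$p^3$. Thus a
counterexample to the conjecture of Hua and Tuan can always be
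generated by three elements.

\medskip
(3) The second term in the minimum in (ii) is needed. For example, if
$p=2$ and $G=S_3^r$ with $r$ odd, then $N_r(G)=3^r\not\equiv1\pmod4$.

\medskip
(4) As an illustration, take $G=GL_n(p^f)$. Then $r=f\binom n2$ and
$d=f(n-1)$, so \eqref{eq:part} holds for all $j\le f(n-1)/2$ and
$j-1\le m\le r-j+1$.
\end{remarks}

\begin{proof}[Proof of Theorem~{\em\ref{thm:gauss}}]
(i) For $e,m\ge0$, set
$$
a_{e,m}=\sum_{H\le G,\ |H|=p^m}p^{e\,d(H)},
$$
so that $a_{0,m}=N_m(G)$. The main step is to show that
\begin{equation} \label{eq:rec}
p^ea_{e,m}+a_{e+1,m+1}-a_{e,m+1}\equiv0\pmod{p^\ka},
\quad e\ge1,\ m\ge0.
\end{equation}

Let $A=C_p^e$. We call a subgroup of $G\times A$ a {\it graph} if it
meets $A$ trivially. The graphs are the groups
$H_\psi=\{(h,\psi(h)):h\in H\}$ with $H\le G$ and $\psi\in\Hom(H,A)$,
and each $H$ gives rise to $p^{e\,d(H)}$ of them. For a graph $X$, let
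$W_X=N_{G\times A}(X)/X$. Writing $\iota(W)$ for the number of
solutions of $x^p=1$ in a group $W$, we consider
$$
\Sigma=\sum_{X\text{ a graph},\ |X|=p^m}\iota(W_X).
$$

We first evaluate $\Sigma$. The group $A$ embeds in every $W_X$, and
its elements contribute $p^ea_{e,m}$. If $x\in W_X$ is any other
solution, then the preimage $Y$ of $\langle x\rangle$ has order
$p^{m+1}$. It is again a graph, since otherwise $Y=X(Y\cap A)$ and $x$
would lie in the image of~$A$. Attach to $(X,x)$ the homomorphism
$Y\to\Z/p\Z$ that has kernel $X$ and sends $x$ to~$1$. This is a
bijection onto the set of pairs consisting of a graph $Y$ of order
$p^{m+1}$ and a non-zero homomorphism $Y\to\Z/p\Z$. Since
$H_\psi\cong H$, there are $a_{e+1,m+1}-a_{e,m+1}$ such pairs. Thus
$\Sigma$ is the left-hand side of \eqref{eq:rec}.

Next we bound $v_p(\Sigma)$. The $p$-group $G\times\Hom(G,A)$ acts on
$G\times A$ by automorphisms that fix $A$: the first factor acts by
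conjugation, and $\la\in\Hom(G,A)$ acts by
$(g,a)\mapsto(g,a\la(g))$. This action permutes the graphs and
preserves $\iota(W_X)$. Fix $X=H_\psi$. Its normaliser has the form
$N\times A$ with $H\le N\le G$. Define $u$ and $v$ by
$$
(G:N)=p^u,\qquad |H\Phi(G)/\Phi(G)|=p^v.
$$
The orbit of $X$ under $G$ has length $p^u$. Its orbit under
$\Hom(G,A)$ has length $p^{ev}\ge p^v$, this being the number of
restrictions $\la|_H$. The length of the full orbit is a power of $p$,
so it is divisible by $p^{\max\{u,v\}}$. On the other hand, $W_X$ is
non-trivial and maps onto $N\Phi(G)/H\Phi(G)$, which is elementary
Abelian of rank at least $d-u-v$. By Lemma~\ref{lem:ax}, the
contribution of the orbit to $\Sigma$ has valuation at least
$$
\max\{u,v\}+\frac{d-u-v+\ep}2\ge\frac{d+\ep}2.
$$
This proves \eqref{eq:rec}.

We have $a_{e,0}=1$, and $a_{e,m}\equiv0\pmod{p^\ka}$ if $m\ge1$ and
$e\ge\ka$. By upward induction on $m$ and downward induction on $e$,
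these facts and \eqref{eq:rec} determine all the $a_{e,m}$ with $e\ge1$
modulo $p^\ka$. The group $C_p^r$ needs $r\ge d$ generators, so it
satisfies the same congruences. Consequently,
\begin{equation} \label{eq:comp}
a_{e,m}(G)\equiv a_{e,m}(C_p^r)\pmod{p^\ka},\quad e\ge1,\ m\ge0.
\end{equation}

To reach $e=0$, we use Hall's Eulerian function \cite{HallEul}. The
number of $k$-tuples that generate a given $p$-group $H$ is
$|H|^k\prod_{i=0}^{d(H)-1}(1-p^{i-k})$. Summation over all $H\le G$
gives $|G|^k$. Therefore
$$
\sum_{H\le G}t^{\log_p(G:H)}\prod_{i=0}^{d(H)-1}(1-p^it)=1
$$
holds for $t=p^{-k}$, $k=1,2,\dots$, and hence identically in~$t$. We
divide by $\prod_{i\ge0}(1-p^it)$ in $\Z_p[[t]]$ and apply Euler's
identity $\prod_{i\ge0}(1-p^ix)^{-1}=\sum_{e\ge0}x^e/\pi_e$, with
$x=p^{d(H)}t$ on the left and $x=t$ on the right. The coefficient of
$t^{r-m}$ yields
$$
N_m(G)+\sum_{e\ge1}\frac{a_{e,m+e}}{\pi_e}=\frac1{\pi_{r-m}}.
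$$
The same equation holds for $C_p^r$, so (i) follows from
\eqref{eq:comp}.

\medskip
(ii) Let $j=\min\{\ka,r-m+1\}$. With the integers $c_Q$ of
Lemma~\ref{lem:brown}, we have
$$
N_m(G)-\gb rm=\sum_{Q\le P}c_Q\left(N_m(Q)-\gb rm\right).
$$
Suppose that $(P:Q)=p^u$, so that $p^u$ divides $c_Q$. If $u\ge j$, the
term belonging to $Q$ vanishes modulo $p^j$. Otherwise $m\le r-u$.
Since $Q\Phi(P)/\Phi(P)$ has rank at least $d-u$, we have
$\ka\big(d(Q)\big)\ge\ka-u$. By (i) and \eqref{eq:gb},
$$
N_m(Q)\equiv\gb{r-u}m\equiv\frac1{\pi_m}\equiv\gb rm\pmod{p^{j-u}},
$$
and again the term vanishes modulo $p^j$. The final assertion of the
theorem follows from \eqref{eq:gb}.
\end{proof}

The next lemma resembles Ax's theorem \cite{Ax} on the zeroes of a
quadratic form over a finite field. The use of Frobenius--Schur
indicators to obtain such congruences goes back to the theorem of
Alperin, Feit and Thompson on involutions in $2$-groups; see
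\cite[Theorem~4.9]{Isaacs}.

\begin{lemma} \label{lem:ax}
If $W$ is a non-trivial finite $p$-group, then
$v_p\big(\iota(W)\big)\ge\big(d(W)+\ep\big)/2$.
\end{lemma}

\begin{proof}
Write $d=d(W)$. For an irreducible character $\chi$ of $W$, let
$\nu(\chi)=|W|^{-1}\sum_{x\in W}\chi(x^p)$. This is an integer, because
$x\mapsto\chi(x^p)$ is a virtual character
\cite[Problem~4.7]{Isaacs}. By column orthogonality,
$$
\iota(W)=\sum_\chi\nu(\chi)\chi(1).
$$
The $p^d$ linear characters $\la$ of $W/\Phi(W)$ act on the irreducible
characters by multiplication, and this action preserves $\nu(\chi)$ and
$\chi(1)$. Let $\chi(1)=p^f$, and let the stabiliser of $\chi$ have
order $p^s$. If $\la\chi=\chi$, then $\la$ is a constituent of
$\chi\bar\chi$. Hence $s\le\min\{d,2f\}$. The orbit of $\chi$
contributes $\nu(\chi)p^{f+d-s}$, and
$$
f+d-s\ge d-\frac s2\ge\frac d2.
$$
This settles the case $p=2$.

Let $p$ be odd. The integer $f+d-s$ is at least $(d+1)/2$ unless
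$s=d=2f$. In that case $\chi\bar\chi$ is the sum of all the characters
$\la$, so $|\chi|=\chi(1)$ on $\Phi(W)$. Thus a representation $\rho$
affording $\chi$ maps all commutators and all $p$-th powers to scalars.
In $\rho(W)$ we then have $[x,y]^p=[x^p,y]=1$, and so $(xy)^p=x^py^p$,
since $p$ is odd. It follows that $\chi(x^p)=\chi(1)\theta(x)$ for a
linear character $\theta$, whence $\nu(\chi)$ is $0$ or $\chi(1)$. As
$2f=d>0$, this supplies a further factor~$p$.
\end{proof}

The passage to arbitrary finite groups is a standard consequence of
Brown's theorem \cite{Brown}. That theorem states that, for a finite
group $W$, the sum of $\mu(1,E)$ over all $p$-subgroups $E$ of $W$ is
divisible by the $p$-part of $|W|$. Here $\mu$ is the M\"obius function
of the subgroup lattice.

\begin{lemma} \label{lem:brown}
Let $G$ be a finite group with Sylow $p$-subgroup $P$. There are
integers $c_Q$, indexed by the subgroups $Q$ of $P$, such that $(P:Q)$
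divides $c_Q$ and
$$
N_m(G)=\sum_{Q\le P}c_Q\,N_m(Q),\quad m\ge0.
$$
In particular, $\sum_Qc_Q=1$.
\end{lemma}

\begin{proof}
In this proof, $H$, $Q$ and $K$ are $p$-subgroups of $G$. Put
$\omega(Q)=\sum_{K\ge Q}\mu(Q,K)$. M\"obius inversion gives
$\sum_{Q\ge H}\omega(Q)=1$ for each $H$, and therefore
$N_m(G)=\sum_Q\omega(Q)N_m(Q)$. Now $\mu(Q,K)=0$ unless $Q$ is an
intersection of maximal subgroups of $K$ \cite{HallEul}, in which case
$Q$ is normal in~$K$. So Brown's theorem shows that $\omega(Q)$ is
divisible by the $p$-part of $(N_G(Q):Q)$. For one representative
$Q\le P$ of each conjugacy class, set $c_Q=(G:N_G(Q))\,\omega(Q)$, and
set $c_Q=0$ for all other $Q\le P$.
\end{proof}

\section{The number of $p$-subgroups modulo powers of $p$, II}
\label{sec:II}

\noindent Theorem~\ref{thm:gauss} gives no information modulo $p^j$
when the Sylow subgroups have few generators. To handle that case, we
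locate the obstructions to a truncated form of \eqref{eq:dwork}. The
argument transfers Butler's congruence \eqref{eq:butler} from Abelian
groups to arbitrary ones. As usual, $K'$ is the commutator subgroup
of~$K$.

\begin{theorem} \label{thm:dwork}
Let\/ $\Ga$ be a finitely generated group, let $j\ge1$, and let $n$ be
divisible by $p^{j(j+1)/2}$. Then
$$
s_n(\Ga)\equiv s_{n/p}(\Ga)\pmod{p^j},
$$
unless $\Ga$ has a subgroup $K$ with the following three properties:

{\em (a)} $(\Ga:K)=n/p^m$ for some $m$ with $j\le m\le2j-1$;

{\em (b)} $K/K'$ is finite, and its order is not divisible by
$p^{2j-1}$;

{\em (c)} the number of conjugates of $K$ is not divisible by $p^j$.
\end{theorem}

\begin{remark}
If $\Ga$ is Abelian of order $p^b$ and $n=p^k$, then (a) and (b) force
$j>b-k+1$, in exact agreement with the second term in
\eqref{eq:butler}. We do not claim that the exponent $j(j+1)/2$ is
optimal.
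\end{remark}

\begin{proof}[Proof of Theorem~{\em\ref{thm:dwork}}]
For a finitely generated Abelian group $A$ and $i\ge0$, let
\begin{equation} \label{eq:uw}
u_i(A)=\sum_{L\le A,\ (A:L)=p^i}\pi_{d(A/L)},\qquad
w_i(A)=u_i(A)-u_{i-1}(A),
\end{equation}
with $u_{-1}(A)=0$. For $0\le i\le m$, let
$$
T_{i,m}(A)=\sum_\chi w_i(\ker\chi),
$$
where $\chi$ runs over the linear characters of $A$ of order $p^{m-i}$.
We claim that
\begin{equation} \label{eq:T}
\sum_{i=0}^mT_{i,m}(A)=\delta_{m,0}-\delta_{m,1}.
\end{equation}
It suffices to show that the same sum, formed with $u_i$ in place of
$w_i$, equals $\delta_{m,0}$. That sum is
$$
\sum_{(A:L)=p^m}\ \sum_{\chi}\pi_{d(\ker\chi)},
$$
where $\chi$ now runs over all characters of $B=A/L$. For $m=0$ it
equals~$1$. Let $m\ge1$ and $f=d(B)$. Exactly $p^{m-f}$ characters of
$B$ are trivial on the elements of order~$p$, and their kernels have
rank~$f$. All other kernels have rank $f-1$. The inner sum is therefore
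$p^{m-f}\big(\pi_f+(p^f-1)\pi_{f-1}\big)=0$, which proves \eqref{eq:T}.

From \eqref{eq:T} we obtain
\begin{equation} \label{eq:split}
s_n(\Ga)-s_{n/p}(\Ga)=\sum_{m=0}^{v_p(n)}\
\sum_{(\Ga:K)=n/p^m}\ \sum_{i=0}^mT_{i,m}(K/K').
\end{equation}

We first show that, for each fixed $i<j$, the terms of \eqref{eq:split}
with this value of $i$ add up to a multiple of $p^j$. Regard $\chi$ as
a character of $K$, and let $H$ be its kernel in~$K$. Then
$(\Ga:H)=n/p^i$. By \eqref{eq:uw}, the terms in question form a sum of
weights $\pm\pi_{d(H/L)}$ over all triples $(K,\chi,L)$ with
$K'\le L\le H$, where the plus sign belongs to $(H:L)=p^i$ and the
minus sign to $(H:L)=p^{i-1}$. The weight depends only on the pair
$(H,L)$.

Fix such a pair, let $M=N_\Ga(H)\cap N_\Ga(L)$, and let $C$ be the
kernel of the action of $M$ on the Abelian group $H/L$. The admissible
pairs $(K,\chi)$ correspond bijectively to the elements of $p$-power
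order in $C/H$: an element $x$ of order $p^c$ corresponds to the
preimage $K$ of $\langle x\rangle$, together with the character of
$K/H$ that sends $x$ to $\exp(2\pi\sqrt{-1}/p^c)$. By Frobenius'
theorem on solutions of $x^k=1$ \cite{Frob}, the number of these
elements is divisible by the $p$-part of $|C/H|$. The pair $(H,L)$ has
$(\Ga:M)$ conjugates, and $M/C$ embeds in $\Aut(H/L)$. A $p$-subgroup
of $\Aut(H/L)$ stabilises a composition series of $H/L$, so its order
is at most $p^{\binom i2}$. Hence the conjugacy class of $(H,L)$
contributes an integer of valuation at least
$$
v_p\big((\Ga:H)\big)-\binom i2=v_p(n)-\binom{i+1}2
\ge\binom{j+1}2-\binom j2=j.
$$

It follows that
\begin{equation} \label{eq:b}
s_n(\Ga)-s_{n/p}(\Ga)\equiv\sum_{m=j}^{v_p(n)}\
\sum_{(\Ga:K)=n/p^m}b_m(K/K')\pmod{p^j},
\end{equation}
where $b_m(A)=\sum_{i=j}^mT_{i,m}(A)$. Let $a=v_p(|A|)$, with
$a=\infty$ if $A$ is infinite. We claim that $p^j$ divides $b_m(A)$ if
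$m\ge2j$ or $a\ge2j-1$. For $m=j$ we have $b_j(A)=w_j(A)$, and the
claim follows from Lemma~\ref{lem:w}. For $m>j$, Equation~\eqref{eq:T}
gives $b_m(A)=-\sum_{i<j}T_{i,m}(A)$. The characters of order $p^{m-i}$
fall into classes of $(p-1)p^{m-i-1}$ characters with a common kernel.
So, for $i<j$,
$$
v_p\big(T_{i,m}(A)\big)\ge m-i-1\ge m-j,
$$
which suffices if $m\ge2j$. Applying Lemma~\ref{lem:w} to the kernels,
we also get
$$
v_p\big(T_{i,m}(A)\big)\ge m-i-1+\min\{i,\,a-m+1\}=\min\{m-1,\,a-i\},
$$
which suffices if $a\ge2j-1$.

Thus only subgroups $K$ satisfying (a) and (b) matter in \eqref{eq:b}.
Conjugate subgroups give equal terms, so those violating (c) may be
omitted as well.
\end{proof}

\begin{lemma} \label{lem:w}
Let $A$ be a finitely generated Abelian group, and let $a=v_p(|A|)$,
with $a=\infty$ if $A$ is infinite. Then
$v_p\big(w_i(A)\big)\ge\min\{i,\,a-i+1\}$ for all $i\ge0$.
\end{lemma}

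\begin{proof}
On replacing $A$ by $A/p^kA$ with $k$ large, we may assume that $A$ is
a finite $p$-group. The $q$-binomial theorem gives
$\pi_f=\sum_{e=0}^f(-1)^ep^{\binom{e+1}2}\gb fe$. For $f=d(A/L)$, the
coefficient $\gb fe$ counts the subgroups $B\ge L$ with
$A/B\cong C_p^e$. Hence
$$
w_i(A)=\sum_{e=0}^i(-1)^ep^{\binom{e+1}2}\sum_{A/B\cong C_p^e}
\big(s_{p^{i-e}}(B)-s_{p^{i-e-1}}(B)\big).
$$
By \eqref{eq:butler}, each term has valuation at least
$e+\min\{i-e,\,a-i+1\}$.
\end{proof}

We can now treat all finite groups at once.

\begin{theorem} \label{thm:steps}
For every prime power $p^j$ there is a constant $C(p,j)$ such that, for
every finite group $G$, at most $C(p,j)$ positive integers $m$ satisfy
\begin{equation} \label{eq:step}
N_m(G)\not\equiv N_{m-1}(G)\pmod{p^j}.
\end{equation}
Moreover, let $P$ be a Sylow $p$-subgroup of $G$, of order $p^r$. If
\eqref{eq:step} holds with $m\le r-\binom{j+2}2$, then $P$ has a
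subgroup $K$ with
\begin{equation} \label{eq:K}
p^{m+j-1}\le|K|\le p^{m+2j-2},\quad |K/K'|\le p^{2j-2},\quad
(P:N_P(K))\le p^{2j-2}.
\end{equation}
\end{theorem}

\begin{remarks}
(1) Steps can occur arbitrarily far from both ends of the sequence. Let
$G=D\times C_{2^b}$, where $b\ge2$ and $D$ is dihedral of order at
least $2^{b+3}$. The subgroups of index $2^k$ in $G$ correspond to the
homomorphisms $H\to C_{2^c}$ with $0\le c\le b$, $H\le D$ and
$(D:H)=2^{k-c}$. For $1\le i\le b+1$, the group $D$ has one cyclic
subgroup of index $2^i$, and for $0\le i\le b+1$ it has $2^i$
non-cyclic ones, each with Abelianisation $C_2^2$. This gives
$$
s_{2^b}(G)=6\cdot2^b-5,\qquad s_{2^{b+1}}(G)=12\cdot2^b-9,
$$
and these numbers differ modulo~$8$.

\medskip
(2) Suppose that $P$ has nilpotency class at most $c$. Then
$|K/K'|\le p^a$ implies $|K|\le p^{a+a^2+\dots+a^c}$. So there is no
step with $(2j)^c\le m\le r-\binom{j+2}2$.

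\medskip
(3) The constant produced by the proof is computable but very large. We
do not know whether it can be chosen independently of~$p$.
\end{remarks}

\begin{proof}[Proof of Theorem~{\em\ref{thm:steps}}]
Assume \eqref{eq:step} with $m\le r-\binom{j+2}2$. By
Lemma~\ref{lem:brown}, some subgroup $Q$ of index at most $p^{j-1}$ in
$P$ satisfies $N_m(Q)\not\equiv N_{m-1}(Q)\pmod{p^j}$. The number
$n=|Q|/p^{m-1}$ is divisible by $p^{j(j+1)/2}$, so
Theorem~\ref{thm:dwork} applies to $Q$ and~$n$. It provides a subgroup
$K$ that satisfies the first two conditions in \eqref{eq:K} and has
$(Q:N_Q(K))\le p^{j-1}$. This proves the second assertion.

For the first assertion, note that \eqref{eq:step} implies $m\le r+1$.
If $d(P)\ge2j-1$, then $\ka\big(d(P)\big)\ge j$, and
Theorem~\ref{thm:gauss} leaves at most $2j-1$ possible values of~$m$.
Suppose that $d(P)\le2j-2$. Then the number of subgroups $M$ of index
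at most $p^{2j-2}$ in $P$ is bounded in terms of $p$ and $j$, and so is
$d(M)$ for each of them. Every $K$ as in \eqref{eq:K} is normal in one
of these subgroups. By Lemma~\ref{lem:rigid}, only boundedly many
orders $|K|$ occur. Each of them accounts for at most $j$ values of
$m$, and there are at most $\binom{j+2}2+1$ further values.
\end{proof}

\begin{lemma} \label{lem:rigid}
Let $M$ be a finite $p$-group, and let $a\ge0$. The number of different
orders of normal subgroups $K$ of $M$ with $|K/K'|\le p^a$ is bounded
in terms of $p$, $a$ and $d(M)$.
\end{lemma}

\begin{proof}
Let $\gamma_3(K)=[K',K]$. For $K$ as in the statement,
$K'/\gamma_3(K)$ is a quotient of $(K/K')\otimes(K/K')$, so
$|K/\gamma_3(K)|\le p^{a+a^2}$. Let $V$ be the intersection of all
subgroups of index at most $(p^{a+a^2})!$ in~$M$. Then $V$ is normal,
its index is bounded in terms of $p$, $a$ and $d(M)$, and
$[K,V]\le\gamma_3(K)$ for every such~$K$.

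Suppose that two such subgroups satisfy $K_1V=K_2V$. Then
$$
K_1'\le[K_1,K_2V]=[K_1,K_2]\,[K_1,V]\le K_2\,\gamma_3(K_1).
$$
So the second and third terms of the lower central series of the
nilpotent group $K_1K_2/K_2$ coincide, which means that $K_1'\le K_2$.
Hence $|K_1|\le p^a|K_2|$. Thus each subgroup of $M/V$ accounts for at
most $a+1$ orders.
\end{proof}

\section{$p$-Divisibility of homomorphism numbers}
\label{sec:hom}

\noindent Theorem~\ref{thm:gauss} supplies the congruences needed to
extend the estimates of \cite{KM} to non-Abelian $p$-groups. As in
\cite{KTY,KM}, we compare the series \eqref{eq:HS} with series that are
known to be $p$-integral.

\begin{theorem} \label{thm:hn}
Let $G$ be a finite $p$-group, and let $l$ be a positive integer with
$l\le\ka\big(d(G)\big)$ and $p^{2l}\le|G|$. Then
\begin{equation} \label{eq:hn}
v_p\big(h_n(G)\big)\ge\sum_{s=1}^l\fl{\frac n{p^s}}
\end{equation}
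for all $n$.
\end{theorem}

\begin{remarks}
(1) For odd $p$ and every $d\ge2$, the bound with $l=\ka(d)$ is
attained. Indeed, $C_{p^2}^{2l-d}\times C_p^{2d-2l}$ has order $p^{2l}$
and needs $d$ generators. By \cite[Sec.~6]{KM}, it satisfies
\eqref{eq:hn} with equality whenever $p^{l+1}$ divides~$n$.

\medskip
(2) The bounds for general $p$-groups in \cite[Sec.~5]{KM} grow more
slowly than $n/p+n/p^2$, however large the group is. The right-hand
side of \eqref{eq:hn} is asymptotic to $(1-p^{-l})\,v_p(n!)$. Thus the
homomorphism numbers of any $p$-group that needs many generators are
divisible by nearly the whole $p$-part of~$n!$.
\end{remarks}

\begin{proof}[Proof of Theorem~{\em\ref{thm:hn}}]
Let $|G|=p^r$ and $D_k=s_{p^k}(G)-s_{p^{k-1}}(G)$, with $D_0=1$.
Theorem~\ref{thm:gauss}(i), together with \eqref{eq:butler} for
$C_p^r$, gives $v_p(D_k)\ge\min\{l,\,k,\,r-k+1\}$. Since $r\ge2l$, the
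numbers $c_k=D_k/p^k$ satisfy
$$
c_k\in\Z_p\quad(0\le k\le l),\qquad
v_p(c_{l+1+i})\ge-(2i+1)\quad(i\ge0).
$$
The Artin--Hasse series $E(x)=\exp\big(\sum_{i\ge0}x^{p^i}/p^i\big)$
lies in $1+x\Z_p[[x]]$; see \cite[Sec.~7.2]{Robert}. Taking logarithms,
one checks that \eqref{eq:HS} is equivalent to
\begin{equation} \label{eq:AH}
\sum_{n\ge0}\frac{h_n(G)}{n!}z^n=\prod_{k=0}^{r+1}E\big(z^{p^k}\big)^{c_k}.
\end{equation}

Let $R$ be the set of series $\sum f_nz^n\in\Q_p[[z]]$ with
$v_p(f_n)\ge-v_p\big(\lfloor n/p^l\rfloor!\big)$ for all~$n$. It is a
ring containing $\Z_p[[z]]$. We show that it contains every factor in
\eqref{eq:AH}, using the expansion $E^c=\sum_{q\ge0}\binom cq(E-1)^q$.
For $k\le l$, the factor lies in $\Z_p[[z]]$. For $k=l+1+i$, the
coefficient of $z^{qp^k}$ has valuation at least
$$
-(2i+1)q-v_p(q!)\ge-(1+p+\dots+p^i)q-v_p(q!)=-v_p\big((p^{i+1}q)!\big),
$$
as required. Hence
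$v_p\big(h_n(G)\big)\ge v_p(n!)-v_p\big(\lfloor n/p^l\rfloor!\big)$,
which is \eqref{eq:hn} by Legendre's formula.
\end{proof}

The exponent $\ka$ also appears when the target group is arbitrary. For
$\Ga=C_p$ and the modulus $p^2$, the next result is contained in a
theorem of Herzog \cite{Herzog}. Its proof uses the familiar device of
fixing a homomorphism on a normal subgroup; cf.\ \cite{Brauer,BKV}.

\begin{theorem} \label{thm:target}
Let\/ $\Ga$ be a finitely generated group with a normal subgroup of
index~$p$, and let $G$ be a finite group with a non-trivial Sylow
$p$-subgroup~$P$. Then $|\Hom(\Ga,G)|$ is divisible by
$p^{\ka(d(P))}$.
\end{theorem}

\begin{proof}
Write $d=d(P)$ and $|P|=p^r$, and note that $\ka(d)\le d\le r$. For
$\Ga=C_p$, Theorem~\ref{thm:gauss}(ii) with $m=1$ gives
\begin{equation} \label{eq:iota}
\iota(G)=1+(p-1)N_1(G)\equiv p^r\equiv0\pmod{p^{\ka(d)}}.
\end{equation}

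In general, let $\Ga_0$ be normal of index $p$ in $\Ga$, and let
$\gamma\in\Ga\setminus\Ga_0$. Fix $\varphi\in\Hom(\Ga,G)$, and put
$y=\varphi(\gamma)$, $C=C_G(\varphi(\Ga_0))$ and $u=v_p((G:C))$. The
group $C$ is normalised by $y$ and centralised by $y^p$. The
homomorphisms that agree with $\varphi$ on $\Ga_0$ correspond to the
elements $c\in C$ with $(yc)^p=y^p$. Let
$\widetilde C=\langle\sigma\rangle\ltimes C$, where $\sigma$ has order
$p$ and acts as $y$ does. The condition on $c$ then reads
$(\sigma c)^p=1$. So the homomorphisms whose restriction to $\Ga_0$ is
conjugate to that of $\varphi$ number
\begin{equation} \label{eq:class}
(G:C)\,\frac{\iota(\widetilde C)-\iota(C)}{p-1}.
\end{equation}
It suffices to show that this is divisible by $p^{\ka(d)}$.

If $p\nmid|C|$, then $u=r$ and we are done. Otherwise, choose a
$\sigma$-invariant Sylow $p$-subgroup $S$ of~$C$. The $p$-part $y_p$ of
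$y$ acts on $C$ as $\sigma$ does, so we may assume that $P$ contains
$y_p$ and~$S$. Then $S\Phi(P)/\Phi(P)$ has rank at least $d-u$, and it
is a quotient of both $S$ and $\langle\sigma\rangle\ltimes S$. Applying
\eqref{eq:iota} to $C$ and to $\widetilde C$, we see that
\eqref{eq:class} has valuation at least $u+\ka(d-u)\ge\ka(d)$.
\end{proof}

\section{The next digit}
\label{sec:digit}

\noindent We finish by showing that Theorem~\ref{thm:gauss} stops at
the point where subgroup numbers begin to depend on the arithmetic of
varieties over~$\F_p$. That such varieties govern the exact subgroup
counts of nilpotent groups is known from the work of du Sautoy
\cite{duS} and Voll \cite{Voll}, and we use groups of the same kind.

Let $p$ be odd, let $V$ and $Z$ be vector spaces over $\F_p$ of
dimensions $2g\ge2$ and $f\ge1$, and let $\beta\colon V\times V\to Z$
be an alternating bilinear map. The rule
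$$
(v,z)(v',z')=\big(v+v',\ z+z'+\tfrac12\beta(v,v')\big)
$$
makes $V\oplus Z$ into a group $G_\beta$ of exponent~$p$. If the values
of $\beta$ span $Z$, then $d(G_\beta)=2g$, and the modulus in
Theorem~\ref{thm:gauss} is $p^{g+1}$. Let $\mathcal N(\beta)$ be the
number of points $[\la]$ in the projective space of the dual of $Z$ for
which the form $\la\circ\beta$ is non-degenerate. These are the points
off the Pfaffian hypersurface of~$\beta$.

\begin{theorem} \label{thm:pfaff}
With this notation,
$$
s_{p^g}(G_\beta)\equiv\gb{2g+f}{g}-p^{g+1}\mathcal N(\beta)
\pmod{p^{g+2}}.
$$
\end{theorem}

\begin{proof}
For a subspace $H$ of $V\oplus Z$, let $U$ be its projection to $V$,
and let $B=H\cap Z$. The subgroups of $G_\beta$ are the subspaces $H$
with $\beta(U,U)\subseteq B$. So we must count the subspaces of
codimension $g$ that violate this condition. If $B$ has codimension $c$
in $Z$, then $\dim U=g+c$, and the pair $(U,B)$ arises from
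$p^{c(g+c)}$ subspaces~$H$. There is no violation for $c=0$, and the
cases $c\ge2$ contribute multiples of $p^{g+2}$.

Let $c=1$ and $B=\ker\la$. We need the number modulo $p$ of subspaces
$U$ of dimension $g+1$ that are not totally isotropic for
$\la\circ\beta$. There are $\gb{2g}{g+1}\equiv1\pmod p$ subspaces of
this dimension in all. If the form is non-degenerate, none of them is
totally isotropic. If it is degenerate, then every totally isotropic
subspace $U_0$ of dimension at most $g$ is properly contained in
$U_0^\perp$. It therefore lies in $1$ modulo $p$ totally isotropic
subspaces of the next dimension. Counting complete flags, we find that
the number of totally isotropic $U$ is $1$ modulo~$p$. So $[\la]$
contributes $p^{g+1}$ or $0$ modulo $p^{g+2}$, according as
$\la\circ\beta$ is non-degenerate or degenerate.
\end{proof}

\begin{corollary} \label{cor:noHT}
For $p\ge17$, the number $N_6(G)$ takes at least
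$2\lfloor\sqrt p\rfloor+1$ values modulo $p^5$ as $G$ ranges over the
groups of order~$p^9$. In particular, no finite list of polynomials in
$p$ describes the subgroup numbers of all $p$-groups modulo~$p^5$.
\end{corollary}

\begin{proof}
Let $t$ be an even integer with $|t|<2\sqrt p$. By Deuring's theorem
\cite[Theorem~4.1]{Water}, some elliptic curve $E$ over $\F_p$ has
$p+1-t$ points. This number is even, so $E$ has a rational point of
order~$2$, and hence an equation $y^2z=x^3+ax^2z+bxz^2$. The curve is
the zero locus of the determinant of
$$
M=\begin{pmatrix}x&y&0\\ y&ax+bz&x\\ 0&-x&z\end{pmatrix}.
$$
Take $g=f=3$, and choose $\beta$ so that, for $\la=(x,y,z)$, the form
$\la\circ\beta$ has the matrix
$\left(\begin{smallmatrix}0&M\\-M^T&0\end{smallmatrix}\right)$. Then
$\mathcal N(\beta)=p^2+t$, and Theorem~\ref{thm:pfaff} gives
$$
N_6(G_\beta)\equiv\gb93-tp^4\pmod{p^5}.
$$
There are $2\lfloor\sqrt p\rfloor+1$ choices for $t$, and they are
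distinct modulo $p$ because $4\sqrt p<p$.
\end{proof}

\end{document}
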